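\documentclass[a4paper]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{stmaryrd}
\usepackage{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\INF}{\mathbf{INF}}
\newcommand{\CNF}{\mathbf{CNF}}
\newcommand{\INFi}{\mathbf{INF}^{\iota}}
\newcommand{\CNFi}{\mathbf{CNF}^{\iota}}
\newcommand{\INFr}{\mathbf{INF}^{\iota\prime}}
\newcommand{\CNFr}{\mathbf{CNF}^{\iota\prime}}
\newcommand{\PA}{\mathbf{PA}_2}
\newcommand{\SN}{\mathit{SN}}
\newcommand{\inj}{\mathsf{in}}
\newcommand{\ex}{\mathsf{ex}}
\newcommand{\The}{\mathsf{the}}
\newcommand{\pack}{\mathsf{box}}
\newcommand{\red}{\leadsto}
\newcommand{\den}{{\downarrow}}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\at}[1]{\lfloor #1\rfloor}

\begin{document}
\title{Strong Normalisation and the Subformula Property for Negative Free Logics with Unrestricted Definite Descriptions}
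\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Normalisation for negative free logic with the $\iota$ operator has so far been proved for modified systems in which only atomic terms are substituted for parameters. This paper treats Tennant's rules without that restriction, in intuitionist and classical logic with all the usual connectives and quantifiers. The systems are strongly normalising under the logical reduction procedures together with all but two of the procedures for identity. Each of these two destroys termination, and one destroys even weak normalisation. The unrestricted rules interpret Girard's system $\mathbf F$, so that their normalisation cannot be proved in second-order arithmetic, let alone by the usual induction over the rank of deductions. Nevertheless, whatever is derivable has a deduction that is normal with respect to all the procedures and has a subformula property. A stricter subformula property is obtained for the modified systems. This answers a question of K\"urbis.
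\end{abstract}

\section{Introduction}
For \citet{russell} a definite description is a device to be paraphrased away. Free logic keeps it as a singular term, one that may fail to refer, and so owes an account of the inferences in which such terms take part. For negative free logic, where atomic truths require reference, \citet[Sec.~7.10]{tennant} supplied introduction and elimination rules for identities $\iota xF=t$, along with procedures for removing an introduction that is followed by an elimination. It is natural to ask whether these procedures terminate.

\citet{kurbis} identified the obstacle. A reduction may substitute a description for a parameter and thereby raise the degrees of maximal formulas without any evident bound. He therefore modified the intuitionist and classical systems $\INFi$ and $\CNFi$. Using an observation of \citet{indrzejczakfree}, he changed the introduction rule for identity and allowed only atomic terms to instantiate the rules for the quantifiers and $\iota$. He proved weak normalisation for the resulting systems $\INFr$ and $\CNFr$, the second without $\land$, $\lor$ and $\exists$, and left open whether the systems with descriptions have an interesting subformula property. \citet{petrukhin} has since carried the method over to a neutral free logic, again for a restricted formulation. There are also cut-free sequent calculi for descriptions \citep{indrzejczakdd,indrzejczakrussell}, and a normalisation theorem for descriptions formalised by a binary quantifier \citep{kurbisbinary}. These concern different rules.

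The present paper deals with the unrestricted systems. Its first contribution is that they are \emph{strongly} normalising under the detour, permutative, classical and simplifying reductions together with all but two of K\"urbis's reductions for identity (Theorem~\ref{SN}). The second is that neither exception can be dropped (Theorem~\ref{failure}). In particular, once all vacuous applications of the elimination rule for identity are to be removed, there is a short deduction that cannot be reduced to normal form at all. The third is that the obstacle K\"urbis met cannot be overcome by a better measure of complexity: even weak normalisation of the unrestricted rules is unprovable in second-order arithmetic (Theorem~\ref{strength} and Corollary~\ref{unprovable}).

The last contribution shows that no consequences are lost by insisting on normal form. Whatever is derivable in $\INFi$ or $\CNFi$ has a deduction in the same system that is free of all the detours, the two exceptional kinds included, and has a subformula property (Theorem~\ref{analytic}). For the restricted systems the property can be sharpened so that, up to the choice of atomic terms, only finitely many formulas are needed (Theorem~\ref{strict}).

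Several of the methods are adaptations. Strong normalisation uses Girard's reducibility candidates \citep{GLT}, defined by sequences of eliminations as in \citet{parigot} and \citet{lindleystark}; the notation follows \citet{davidnour}. What is specific to descriptions is that \emph{singular terms} are interpreted by candidates. The counterexamples are akin to Girard's failure of normalisation for $\mathbf F$ with a test for equality of types, and to the variant of it due to \citet{abelcoquand}. The subformula property combines Russell's paraphrase with the semantic method of \citet{okada}.

The results bear on proof-theoretic semantics, where normalisation is commonly required of rules that are to confer meaning. Whether Tennant's rules meet the requirement depends on which inferences with identity count as detours, and on whether one asks for terminating reductions or for the existence of normal deductions.

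\section{Systems of Negative Free Logic with Definite Descriptions}
\subsection{Preliminaries}
The language has parameters $a,b,\ldots$, constants, variables $x,y,z,\ldots$, predicate letters, $=$, the existence predicate $\exists!$, and $\bot,\land,\lor,\rightarrow,\forall,\exists,\iota$. $\neg A$ abbreviates $A\rightarrow\bot$. Parameters and constants are the \emph{atomic terms}; the other terms are the descriptions $\iota xF$. An \emph{atomic formula} is $Rt_1\ldots t_n$, where $R$ is a predicate letter, $=$ or $\exists!$, and the terms are arbitrary. Formulas in deductions have no free variables, though their parts may. $A(t)$ is the result of substituting $t$ for $x$ in $A$. Expressions that differ only in their bound variables are identified.

\subsection{The Rules}
It will save space to write deductions as terms. $M:A$ says that $M$ is a deduction of $A$, and $u,v,w$ label assumption classes. Assumptions that a rule discharges are shown to the left of $\vdash$.
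\[\small
\begin{array}{lll}
&\text{premises}&\text{result}\\[2pt]
(\land I)&M:A;\ \ N:B&\langle M,N\rangle:A\land B\\
(\land E)&M:A_1\land A_2&Mp_i:A_i\\
(\rightarrow I)&u:A\vdash M:B&\lambda u.M:A\rightarrow B\\
(\rightarrow E)&M:A\rightarrow B;\ \ N:A&MN:B\\
(\lor I)&M:A_i&\inj_iM:A_1\lor A_2\\
(\lor E)&M:A_1\lor A_2;\ \ u_i:A_i\vdash N_i:C\ \ (i=1,2)&M\{u_1.N_1,u_2.N_2\}:C\\
(\forall I)&u:\exists!a\vdash M:A(a)&\Lambda au.M:\forall xA\\
(\forall E)&M:\forall xA;\ \ N:\exists!t&M(t,N):A(t)\\
(\exists I)&M:A(t);\ \ N:\exists!t&\ex(t,M,N):\exists xA\\
(\exists E)&M:\exists xA;\ \ u:A(a),v:\exists!a\vdash N:C&M\{auv.N\}:C\\
(=I^n)&M:\exists!t&\rho(M):t=t\\
(=E)&M:t_1=t_2;\ \ N:A(t_1)&M\sigma_A(N):A(t_2)\\
(AD)&M:Rt_1\ldots t_n&M\delta_i:\exists!t_i\\
(\iota I)&L:\exists!t;\ \ u:a=t\vdash M:F(a);&\The(L,au.M,avw.N):\\
&\quad v:F(a),w:\exists!a\vdash N:a=t&\quad\iota xF=t\\
(\iota E_1)&M:\iota xF=t;\ \ N:s=t&M\epsilon_1(s,N):F(s)\\
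(\iota E_2)&M:\iota xF=t;\ \ N:F(s);\ \ P:\exists!s&M\epsilon_2(s,N,P):s=t\\
(\bot E_C)&\alpha:\neg A\vdash M:\bot&\mu\alpha.M:A
\end{array}
\]
The parameter $a$ may not occur in the conclusion, in the major premise of $(\exists E)$, or in assumptions of the relevant subdeductions that remain open. In $(AD)$, $R$ is not $\exists!$. Tennant's third elimination rule for $\iota$ is $\delta_2$ applied to $\iota xF=t$. As in \citep[Lemma~1]{kurbis}, $A$ in $(=E)$ is atomic; the rule for other formulas is derivable. \emph{The terms $s$ and $t$ are arbitrary throughout.}

These are the rules of $\CNFi$. In $\INFi$, $(\bot E_C)$ may discharge nothing, and is then \emph{ex falso}. $\INF$ and $\CNF$ are the parts of the two systems without descriptions. Following \citet{andou} and \citet[Sec.~8]{kurbis}, we take deductions to be \emph{regular}: an assumption $\alpha$ discharged by $(\bot E_C)$ occurs only as major premise of $(\rightarrow E)$. Such an inference is written $[\alpha]N$. Any other occurrence of $\alpha$ can be replaced by $\lambda u.[\alpha]u$, so nothing is lost.

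An \emph{eliminator} $E$ is one of the suffixes
\[p_i,\ \ N,\ \ \{u_1.N_1,u_2.N_2\},\ \ (t,N),\ \ \{auv.N\},\ \ \sigma_A(N),\ \ \delta_i,\ \ \epsilon_1(s,N),\ \ \epsilon_2(s,N,P).\]
In $ME$ the conclusion of $M$ is the \emph{major premise}. Eliminators associate to the left, and those in braces are \emph{branching}.

\section{Preliminaries to Normalisation}
\subsection{Reduction Procedures}\label{reductions}
The following may be applied anywhere in a deduction, bound labels and parameters being renamed as needed. Their left sides are \emph{redexes}.\medskip

\noindent (D) The detour reductions of \citet{prawitz} and Tennant:
\begin{gather*}
\langle M_1,M_2\rangle p_i\red M_i\qquad(\lambda u.M)N\red M[N/u]\\
(\inj_iM)\{u_1.N_1,u_2.N_2\}\red N_i[M/u_i]\qquad(\Lambda au.M)(t,N)\red M[t/a,N/u]\\
\ex(t,M,N)\{auv.P\}\red P[t/a,M/u,N/v]
\end{gather*}
and, where $V$ is $\The(L,au.M,avw.N)$,
\[V\epsilon_1(s,P)\red M[s/a,P/u]\qquad V\epsilon_2(s,P,Q)\red N[s/a,P/v,Q/w]\qquad V\delta_2\red L.\]

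\noindent (P) The permutations, for any eliminator $E$:
\[M\{u_1.N_1,u_2.N_2\}E\red M\{u_1.N_1E,u_2.N_2E\}\qquad M\{auv.N\}E\red M\{auv.NE\}.\]

\noindent (C) The classical reduction $(\mu\alpha.M)E\red\mu\alpha.M[\alpha\Leftarrow E]$. Here $[\alpha\Leftarrow E]$ replaces, from the inside out, each $[\alpha]N$ by $[\alpha](NE)$.\medskip

\noindent (S) The simplifications. An application of $(\lor E)$ or $(\exists E)$ reduces to a branch in which it discharges nothing. $\mu\alpha.M$ reduces to $N$ if $[\alpha]N$ occurs in $M$ and no open assumption of $N$ is discharged in $\mu\alpha.M$.\medskip

The reductions for identity are the local forms of those in \citep[Sec.~3]{kurbis}. Call $M\sigma_A(N)$ \emph{vacuous} if $M$ concludes a formula $t=t$. Call $A$ a \emph{left identity} if it is an identity with $x$ free in its left term.\medskip

\noindent\begin{tabular}{@{}lll}
(I1)&$\rho(M)\delta_i\red M$&\\
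(I2)&$M\sigma_A(N)\delta_i\red M\delta_j$ or $N\delta_j$&if this has the same conclusion\\
(I3)&$M\sigma_A(N)\red M\delta_j$&if this has the same conclusion\\
(I4)&$M\sigma_A(N)\red N$&if vacuous, $A$ not a left identity\\
(I5)&$M\sigma_A(N)\red N$&if vacuous, $A$ a left identity\\
(I6)&$\rho(M\delta_i)\red M$&if $M$ concludes a formula $t=t$
\end{tabular}\medskip

\noindent All the reductions preserve conclusions and regularity, and none adds open assumptions.

\begin{definition}
The \emph{safe} reductions are all those listed except (I5) and (I6).
\end{definition}

\subsection{Normal Form}
\begin{definition}\label{normal}
A deduction is \emph{normal} if (i) it contains no redex, safe or not; (ii) no premise of $(=I^n)$, $(=E)$ or $(AD)$ is concluded by $(\lor E)$, $(\exists E)$ or $(\bot E_C)$; and (iii) in each application of $(=E)$, $x$ occurs in $A$, and only as a whole argument.
\end{definition}

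\noindent Such a deduction has none of K\"urbis's maximal segments. His segments specific to free logic cannot be stretched out, by (ii), and by (iii) they would then contain one of the redexes for identity. As in his paper, a formula is not counted as maximal when it is introduced by a rule for $\iota$ and eliminated by the rule for $=$, or conversely.

\section{Strong Normalisation for $\INFi$ and $\CNFi$}
\subsection{Two Lemmas on Sequences of Eliminations}
Erase from deductions all formulas, parameters and singular terms, and the index of $\delta$. On $\sigma$ keep a tag: $l$ if $A$ is a left identity, $e$ if $A$ begins with $\exists!$, and $o$ otherwise. Substitution for parameters does not change the tags. In this section \emph{term} means any expression of the resulting grammar, whether or not it comes from a deduction, and the labels $u,v,w$ are called \emph{variables}. Terms reduce by the erased forms of (D), (P), (C), (S) and, without side conditions, by
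\begin{gather*}
\rho(M)\delta\red M\qquad M\sigma^\tau(N)\delta\red M\delta\qquad M\sigma^\tau(N)\delta\red N\delta\\
M\sigma^e(N)\red M\delta\qquad M\sigma^\tau(N)\red N\quad(\tau\neq l).
\end{gather*}
Each safe step on a deduction becomes a step on its erasure. Steps are preserved by $[N/u]$ and $[\alpha\Leftarrow E]$. $\SN$ is the set of terms with no infinite reduction sequence. A term has only finitely many immediate reducts, so each $M\in\SN$ has a longest reduction sequence, of length $\nu(M)$.

A \emph{value} is a term formed by an introduction rule, including $(=I^n)$, or a term $[\alpha]N$. A \emph{stack} $\pi$ is a finite sequence of eliminators, $|\pi|$ is its length, and $[\alpha\Leftarrow\pi]$ replaces $[\alpha]N$ by $[\alpha](N\pi)$. Let $H$ be a variable, a value or a term $\mu\alpha.M$. Every step from $H\pi$ is of one of four kinds:

\begin{itemize}
\item[(a)] A step of $H$. If $H$ is a value, its outermost constructor is unchanged.
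\item[(b)] A \emph{stack step}: a step inside an eliminator, a permutation, or the replacement of $\sigma^\tau(N)\delta$ or $\sigma^e(N)$ by $\delta$. This gives a stack $\pi'$ with $|\pi'|\leq|\pi|$ and $M\pi\red M\pi'$ for every $M$.
\item[(c)] A step that discards $H$: the simplification of a branching eliminator of $\pi$, or one of the two steps that keep only the $N$ of an eliminator $\sigma^\tau(N)$. The result is a reduct of $M\pi$ for every $M$.
\item[(d)] A \emph{principal} step (D), (I1) or (C), on $H$ and the first eliminator.
\end{itemize}

\noindent Call $\pi$ \emph{terminating} if $u\pi\in\SN$ for a fresh variable $u$, and put $\nu(\pi)=\nu(u\pi)$. Steps of kind (c) then always lead into $\SN$. Tails of a terminating stack are terminating, with no greater $\nu$.

\begin{lemma}\label{stacks}
Let $\pi$ be terminating. Then so is $E\pi$ in each of these cases:

(i) $E$ is neither branching nor of the form $\sigma^\tau(N)$, and its terms are in $\SN$;

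(ii) $E$ is branching and $N\pi\in\SN$ for each branch $N$;

(iii) $E$ is $\sigma^\tau(N)$, $N\delta\pi'\in\SN$ for all terminating $\pi'$, and $\tau=l$ or $N\pi\in\SN$.
\end{lemma}

\begin{proof}
In each case we show that all immediate reducts of $uE\pi$ are in $\SN$.

(i) No redex involves both $E$ and $\pi$. Use induction over the sum of $\nu(\pi)$ and the values of $\nu$ for the terms in $E$.

(ii) Use induction over $|\pi|+\sum_N\nu(N\pi)$. A step in a branch or a stack step of $\pi$ lowers the sum. Permuting the first eliminator of $\pi$ into $E$ lowers $|\pi|$ and leaves the terms $N\pi$ as they are. A step of kind (c) gives one of the $N\pi$ or a reduct of it.

(iii) Use induction over $\nu(N)+\nu(\pi)$. Steps of $N$ and stack steps of $\pi$ preserve the hypotheses. Any other step gives a reduct of $u\pi$; or $u\delta\pi$, which is in $\SN$ by (i); or $N\pi$ with $\tau\neq l$; or, when $\pi$ is $\delta\pi'$, one of $u\pi$ and $N\delta\pi'$. All are in $\SN$.
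\end{proof}

\begin{lemma}\label{expansion}
Let $V\in\SN$ be a value and let $E\pi$ be terminating.

(i) Let $E$ not be of the form $\sigma^\tau(N)$. If $VE$ admits no principal step, or its principal step gives $Q$ with $Q\pi\in\SN$, then $VE\pi\in\SN$.

(ii) If $E$ is $\sigma^\tau(N)$ and $V\delta\pi'\in\SN$ for all terminating $\pi'$, then $VE\pi\in\SN$.

\noindent Moreover:

(iii) If $\pi$ is terminating and does not contain $\alpha$, and $M[\alpha\Leftarrow\pi]\in\SN$, then $(\mu\alpha.M)\pi\in\SN$.
\end{lemma}

\begin{proof}
(i) Use induction over $\nu(V)+\nu(E\pi)$. Steps of kinds (a) and (b) preserve the constructor of $V$ and the form of the first eliminator. They change $Q\pi$ by zero or more reduction steps; a permutation into $E$ leaves it unchanged. So they preserve the hypotheses. Steps of kinds (c) and (d) lead into $\SN$.

(ii) Use the same induction. There is no principal step. A stack step either leaves an eliminator $\sigma^\tau(N')$ in front or yields a terminating stack $\delta\pi'$, to which the hypothesis applies.

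(iii) Use induction over $|\pi|+\nu(\pi)+\nu(M[\alpha\Leftarrow\pi])$. A step of $M$ lowers the third summand. A stack step lowers the second and raises none. If $\pi$ is $E\pi'$, the principal step gives $(\mu\alpha.M[\alpha\Leftarrow E])\pi'$, which lowers the first and raises none, because $M[\alpha\Leftarrow E][\alpha\Leftarrow\pi']$ is $M[\alpha\Leftarrow\pi]$. Simplifying $\mu\alpha.M$ to $N$ gives $N\pi$, a subterm of $M[\alpha\Leftarrow\pi]$. Steps of kind (c) lead into $\SN$.
\end{proof}

\subsection{Reducibility}
For a set $X\subseteq\SN$ of values let
\begin{align*}
S(X)&=\{\pi:\pi\text{ is terminating and }V\pi\in\SN\text{ for all }V\in X\},\\
\overline X&=\{M:M\pi\in\SN\text{ for all }\pi\in S(X)\}.
\end{align*}
The empty stack is in $S(X)$. Hence $X\subseteq\overline X\subseteq\SN$, and $\overline X$ contains all variables. Put $O=\overline{\varnothing}$.

\begin{definition}
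A \emph{candidate} is a set $X\subseteq\SN$ of values that contains $\rho(L)$ for every $L\in O$, and all of whose members have the form $\rho(L)$ or $\The(L,u.M,vw.N)$ with $L\in O$.
\end{definition}

\noindent By Lemmas \ref{stacks}(i) and \ref{expansion}(i),
\begin{equation}\label{delta}
\text{if $X$ is a candidate or empty and $\pi$ is terminating, then }\delta\pi\in S(X).
\end{equation}

Let $\eta$ assign candidates to the atomic singular terms and to $x,y,z,\ldots$, and let $\eta X$ be like $\eta$ except that it assigns $X$ to $x$. We define sets of values $|t|_\eta$ and $|A|_\eta$ by simultaneous recursion, writing $\sem{A}_\eta$ for $\overline{|A|_\eta}$. Below, $X$ ranges over all candidates. Where $\eta(t)$ is defined, $|t|_\eta=\eta(t)$. The set $|\iota xF|_\eta$ consists of the $\rho(L)$ with $L\in O$, and of the $\The(L,u.M,vw.N)$ with $L\in O$ such that, for all $X$,
\begin{align*}
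M[P/u]&\in\sem F_{\eta X}&&\text{for all }P\in\overline X,\\
N[P/v,Q/w]&\in\overline X&&\text{for all }P\in\sem F_{\eta X}\text{ and }Q\in O.
\end{align*}
For $\bot$ and for atomic formulas other than identities, $|A|_\eta=\varnothing$. The remaining clauses are:
\begin{align*}
|s=t|_\eta&=|s|_\eta\\
|A\land B|_\eta&=\{\langle M,N\rangle:M\in\sem A_\eta,\ N\in\sem B_\eta\}\\
|A_1\lor A_2|_\eta&=\{\inj_iM:M\in\sem{A_i}_\eta,\ i=1,2\}\\
|A\rightarrow B|_\eta&=\{\lambda u.M:M[N/u]\in\sem B_\eta\text{ for all }N\in\sem A_\eta\}\\
|\forall xA|_\eta&=\{\Lambda u.M:M[N/u]\in\sem A_{\eta X}\text{ for all }X\text{ and all }N\in O\}\\
|\exists xA|_\eta&=\{\ex(M,N):N\in O\text{ and }M\in\sem A_{\eta X}\text{ for some }X\}.
\end{align*}
Taking variables for the substituted terms shows that all these values are in $\SN$. So $|t|_\eta$ is always a candidate. By induction over expressions, $|A|_\eta$ depends only on what $\eta$ assigns to the symbols free in $A$, and
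\begin{equation}\label{subst}
|A(t)|_\eta=|A|_{\eta X}\qquad\text{where }X=|t|_\eta.
\end{equation}
The decisive clause is the one for identity, which ignores the right term. It is this that allows $\iota xF$ to be interpreted by recursion on $F$ alone, although the premises of $(\iota I)$ mention $t$.

\begin{lemma}\label{adequacy}
Let $M$ be the erasure of a deduction of $C$ with open assumptions among $u_i:A_i$ and $\alpha_j:\neg B_j$, the latter used regularly. For any $\eta$, $N_i\in\sem{A_i}_\eta$ and $\pi_j\in S(|B_j|_\eta)$, the result $M'$ of performing all the $[N_i/u_i]$ and $[\alpha_j\Leftarrow\pi_j]$ simultaneously is in $\sem C_\eta$.
\end{lemma}

\begin{proof}
By induction over the deduction. Assumptions are immediate.

(1) For an introduction rule, the induction hypothesis gives $M'\in|C|_\eta$. If the rule has a parameter $a$, apply the hypothesis with each candidate $X$ assigned to $a$; this does not affect the assumptions that remain open. In $(\iota I)$, $a=t$ is then interpreted by $\overline X$, $F(a)$ by $\sem F_{\eta X}$ and $\exists!a$ by $O$, as the definition requires. For $(\exists I)$ use (\ref{subst}). For $(=I^n)$, note that $|t=t|_\eta$ is a candidate.

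(2) Let $M'$ be $PE$, with major premise $B$. We have $P\in\sem B_\eta$, so it suffices to show that $E\pi\in S(|B|_\eta)$ for each $\pi\in S(|C|_\eta)$. For $(AD)$ this is (\ref{delta}).

For the other rules except $(=E)$, $E\pi$ is terminating by Lemma \ref{stacks}(i) or (ii), where for a branch we apply the induction hypothesis with variables for the discharged assumptions. If $V\in|B|_\eta$ and $VE$ has a principal step, its result is in $\sem C_\eta$. This follows from the definition of $|B|_\eta$ and the induction hypothesis for the minor premises. For $(\forall E)$ take $X=|t|_\eta$, and for $(\iota E_1)$ and $(\iota E_2)$ take $X=|s|_\eta$, using (\ref{subst}) and $\sem{s=t}_\eta=\overline X$. For $(\exists E)$ assign to $a$ a candidate witnessing $V\in|B|_\eta$. Lemma \ref{expansion}(i) now gives $VE\pi\in\SN$.

For $(=E)$, $E$ is $\sigma^\tau(N)$ with $N\in\sem{A(t_1)}_\eta$. As $A$ is atomic, (\ref{delta}) gives $N\delta\pi'\in\SN$ for all terminating $\pi'$. If $\tau\neq l$, then $|A(t_1)|_\eta=|A(t_2)|_\eta$, so $N\pi\in\SN$. Hence $E\pi$ is terminating by Lemma \ref{stacks}(iii). By (\ref{delta}) and Lemma \ref{expansion}(ii), $VE\pi\in\SN$ for all $V\in|t_1=t_2|_\eta$.

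(3) If $M$ is $[\alpha_j]P$, then $M'$ is $[\alpha_j](P'\pi_j)$. This is a value in $\SN$ that takes part in no principal step, so it is in $O=\sem\bot_\eta$ by Lemma \ref{expansion}(i) and (ii). If $M'$ is $\mu\alpha.P'$ and $\pi\in S(|C|_\eta)$, the induction hypothesis gives $P'[\alpha\Leftarrow\pi]\in\SN$, and Lemma \ref{expansion}(iii) applies.
\end{proof}

\begin{theorem}\label{SN}
Every sequence of safe reductions from a deduction in $\INFi$ or $\CNFi$ is finite.
\end{theorem}

\begin{proof}
Apply Lemma \ref{adequacy} with any $\eta$, with $N_i=u_i$ and with empty stacks. The erasure of the deduction is in $\SN$.
\end{proof}

\section{Failure of Normalisation with the Remaining Reductions}
(I5) and (I6) merely delete inferences, and may look harmless. But after a substitution they can expose a conclusion of $(\iota I)$ to an elimination rule.

\begin{theorem}\label{failure}
Let $\mathcal R$ be a collection of the reductions of Section \ref{reductions} that includes \textup{(D)}.

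(a) If $\mathcal R$ includes \textup{(I5)}, some deduction in $\INFi$ does not reduce to any deduction without $\mathcal R$-redexes. This remains so if \textup{(I5)} is allowed only when the major premise is concluded by $(=I^n)$.

(b) If $\mathcal R$ includes \textup{(I6)}, some deduction in $\INFi$ has an infinite $\mathcal R$-reduction sequence.
\end{theorem}

\begin{proof}
Let $r$ be $\iota yPy$, and take assumptions $e:\exists!r$ and $k:r=r$. Given a deduction $K$ of $r=r$ from $u:a=r$, put
\[Q=\The\bigl(e,\ au.K\epsilon_1(a,u),\ avw.k\epsilon_2(a,v,w)\bigr):r=r,\qquad\Omega=Q\epsilon_1(r,Q):Pr.\]
For (a), let $K$ be $u\sigma_{x=r}(u)$. This inference is not vacuous, and $Q$ contains no redex. We have
\[\Omega\ \red\ Q\sigma_{x=r}(Q)\epsilon_1(r,Q)\ \red\ \Omega\]
by (D) and (I5), and each of the two deductions has exactly one redex. For (b), let $K$ be $\rho(u\delta_2)$. Then $\Omega\red\rho(Q\delta_2)\epsilon_1(r,Q)\red\Omega$ by (D) and (I6).

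For the second claim of (a), let $r$ instead be $\iota y(y=y\rightarrow Pc)$, with $e$ and $k$ as before. For deductions $M,N$ of $r=r$, let $M\ast N$ be the deduction $M\epsilon_1(r,\rho(e))N$ of $Pc$. Let $N^0$ be $N$ and $N^{i+1}$ be $\rho(e)\sigma_{x=x}(N^i)$. With $u:a=r$ and $h:a=a$, put
\[Q=\The\bigl(e,\ au.\lambda h.(u\sigma_{x=x}(h)\ast u\sigma_{x=x}(h)),\ avw.k\epsilon_2(a,v,w)\bigr):r=r.\]
Again $Q$ contains no redex, and $Q\ast Q^j\red(\lambda h.(h^1\ast h^1))Q^j$. The deductions of the forms $Q^i\ast Q^j$ and $(\lambda h.(h^i\ast h^j))Q^m$ are thus closed under reduction. Each contains a redex of (D) or of the limited form of (I5).
\end{proof}

\begin{corollary}
A collection of the reductions of Section \ref{reductions} that includes \textup{(D)} is strongly normalising for $\INFi$, or for $\CNFi$, if and only if it includes neither \textup{(I5)} nor \textup{(I6)}.
\end{corollary}

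\noindent\textsc{Comment}. Nothing paradoxical is assumed in these examples: $e$ and $k$ are true when there is just one object, it is $c$, and it is $P$. Nor do the examples conflict with K\"urbis's theorems, since they instantiate $(\iota E_1)$ with a description. They show that his removal of all vacuous applications of $(=E)$ could not have been combined with the unrestricted rules.

\section{The Strength of Normalisation}
The proof of Theorem \ref{SN} quantifies over all candidates, which may seem excessive for a first-order logic. This section shows that an argument of such strength is needed.

The types of Girard's system $\mathbf F$ are built from type variables by $A\rightarrow B$ and $\forall X.A$. Its terms are $u$, $\lambda u.M$, $MN$, $\Lambda X.M$ and $MB$, with $\beta$-reduction for both kinds of abstraction. We use Girard's theorem that the numerical functions representable in $\mathbf F$ are exactly the provably total recursive functions of second-order arithmetic $\PA$ \citep[Ch.~15]{GLT}.

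\begin{theorem}\label{strength}
There is a primitive recursive map $M\mapsto M^*$ from terms of $\mathbf F$ to deductions in $\INFi$ with the following property. If $M^*$ reduces in $n$ steps, by any reductions of Section \ref{reductions}, to a deduction without \textup{(D)}-redexes, then $M$ reduces to normal form in at most $n$ steps.
\end{theorem}

\begin{proof}
Fix a constant $c$ and assumptions $e:\exists!c$ and $g:\forall y\,y=c$. Let $z$ not occur in the formula $G$. For $M:G$ and $N:\iota zG=c$, put
\[\pack(M)=\The(e,\ au.M,\ avw.g(a,w)):\iota zG=c,\qquad N^\flat=N\epsilon_1(c,\rho(e)):G,\]
with $a$ and $u$ fresh. Then $\pack(M)^\flat\red M$.

Regard free type variables as parameters and bound ones as variables. Translate each type $A$ into a singular term $A^\circ$, and write $A^*$ for the formula $A^\circ=c$:
\[X^\circ=X,\qquad(A\rightarrow B)^\circ=\iota z(A^*\rightarrow B^*),\qquad(\forall X.A)^\circ=\iota z\forall XA^*.\]
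Then $(A[B/X])^*$ is $A^*[B^\circ/X]$. For each $X$ take an assumption $w_X:\exists!X$. There are deductions $T_B:B^*$ from $e$, $g$ and the $w_X$ with $X$ free in $B$:
\[T_X=g(X,w_X),\qquad T_{A\rightarrow B}=\pack(\lambda u.T_B),\qquad T_{\forall X.B}=\pack(\Lambda Xw_X.T_B).\]
Thus $T_B\delta_1:\exists!B^\circ$. Translate a term $M$ of type $A$ into $M^*:A^*$ by $u^*=u$ and
\begin{align*}
(\lambda u.M)^*&=\pack(\lambda u.M^*),&(MN)^*&=(M^*)^\flat N^*,\\
(\Lambda X.M)^*&=\pack(\Lambda Xw_X.M^*),&(MB)^*&=(M^*)^\flat(B^\circ,T_B\delta_1).
\end{align*}
The restriction on $\Lambda X$ in $\mathbf F$ secures the restriction on $(\forall I)$.

Consider the deductions generated by
\begin{align*}
D::={}&u\mid\pack(\lambda u.D)\mid D^\flat D\mid(\lambda u.D)D\\
&\phantom{u}\mid\pack(\Lambda Xw.D)\mid D^\flat(t,J)\mid(\Lambda Xw.D)(t,J),
\end{align*}
where $u$ ranges over the term variables of $\mathbf F$ and $J$ is any deduction. They include every $M^*$. Obtain an untyped $\lambda$-term $D^-$ by deleting $\pack$ and $\flat$, replacing $\Lambda Xw$ by a vacuous abstraction, and replacing $(t,J)$ by a fixed free variable. A redex of $D$ lies inside some $J$, or is of the form $\pack(\ldots)^\flat$, or is $(\lambda u.D_1)D_2$ or $(\Lambda Xw.D_1)(t,J)$. Contracting it gives a deduction of the same grammar, because $w$ occurs only inside the $J$'s. In the first two cases $D^-$ is unchanged, and otherwise it undergoes one $\beta$-step. Moreover, if $D^-$ contains a $\beta$-redex, then $D$ contains a (D)-redex.

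So under the hypothesis $(M^*)^-$ reaches $\beta$-normal form in at most $n$ steps. But $(M^*)^-$ is just $M$ with dummy abstractions and arguments in place of those for types. Typing prevents a dummy abstraction from meeting a proper argument, and conversely, so the reductions of the two terms correspond step by step.
\end{proof}

\begin{corollary}\label{unprovable}
Every deduction in $\INFi$ reduces to one without \textup{(D)}-redexes, but this is not provable in $\PA$. No provably total recursive function of $\PA$ bounds the least number of steps required in terms of the code of the deduction.
\end{corollary}

\begin{proof}
The first claim follows from Theorem \ref{SN}. Suppose there were such a bound. By Theorem \ref{strength}, there would be one for normalisation in $\mathbf F$. Let $f(n)$ be one more than the value at $n$ of the function represented by the term with code $n$, and $0$ if $n$ codes no closed term of the type of numerical functions. Then $f$ would be provably total, hence representable in $\mathbf F$, which is absurd. If $\PA$ proved the first claim, the least number of steps would itself be such a bound.
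\end{proof}

\noindent\textsc{Comment}. Hence no induction over a notion of rank can establish normalisation for the unrestricted rules, if the induction and the decrease of rank can be verified in $\PA$. The argument needs only $\rightarrow$, $\forall$, $\iota$, $(=I^n)$ and $(AD)$, and the assumptions $e$ and $g$ are consistent.

\section{Normal Form and Subformula Property}
\subsection{The Subformula Property}
Let $\Sigma$ be a finite set of formulas. An expression \emph{occurs in} $\Sigma$ if it is part of a member of $\Sigma$, possibly inside a description and possibly with free variables. $\theta$ ranges over assignments of terms to variables, and $B\theta$ is the result of the substitution.

\begin{definition}\label{sigma}
The \emph{$\Sigma$-terms} form the least set that contains the atomic terms, and contains $t\theta$ whenever the description $t$ occurs in $\Sigma$ and $\theta$ assigns $\Sigma$-terms. The \emph{$\Sigma$-formulas} are (i) $B\theta$, where $B$ occurs in $\Sigma$ and $\theta$ assigns $\Sigma$-terms; (ii) atomic formulas formed from $\Sigma$-terms by $=$, $\exists!$ or a predicate letter of $\Sigma$; and (iii) $\bot$. The \emph{strict} $\Sigma$-terms and $\Sigma$-formulas are defined likewise, with $\theta$ assigning only atomic terms and with strict terms in (ii).
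\end{definition}

\begin{definition}
Let $\Sigma$ consist of the conclusion and open assumptions of a deduction. The deduction has the \emph{(strict) subformula property} if each formula on it is a (strict) $\Sigma$-formula or, in the classical case, is an assumption discharged by $(\bot E_C)$ and the negation of one.
\end{definition}

\noindent The first notion is the familiar one for logic with identity and function symbols, with the descriptions of $\Sigma$ in the role of the function symbols. No other descriptions may be brought in. The second notion leaves only finitely many formulas, up to the choice of atomic terms.

The $\Sigma$-formulas are closed under immediate subformulas, quantifiers being instantiated by $\Sigma$-terms. The arguments of atomic $\Sigma$-formulas are $\Sigma$-terms. If $\iota xF$ and $t$ are $\Sigma$-terms, $F(t)$ is a $\Sigma$-formula. The same holds for the strict notions with atomic instantiating terms.

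\subsection{Russell's Paraphrase}
Define formulas $t\den y$ and $A^R$ without descriptions simultaneously. If $t$ is atomic or a variable, $t\den y$ is $t=y$. Further,
\begin{align*}
(\iota xF)\den y\quad&\text{is}\quad\exists!y\land\forall x(x=y\rightarrow F^R)\land\forall x(F^R\rightarrow x=y),\\
(Rt_1\ldots t_n)^R\quad&\text{is}\quad\exists y_1\ldots\exists y_n(t_1\den y_1\land\ldots\land t_n\den y_n\land Ry_1\ldots y_n),
\end{align*}
and the translation commutes with $\bot$, the connectives and the quantifiers. The next lemma is in substance well known.

\begin{lemma}\label{russell}
If $\Gamma\vdash C$ in $\INFi$ ($\CNFi$), then $\Gamma^R\vdash C^R$ in $\INF$ ($\CNF$).
\end{lemma}

\begin{proof}
In $\INF$, $t\den a$ entails (1) $\exists!a$, (2) $t\den b\leftrightarrow a=b$, and (3) $A(t)^R\leftrightarrow A^R(a)$. The first two follow from the definition. For (2) with $t$ a description, $t\den a$ gives $F^R(a)$, whence $t\den b$ gives $a=b$; the converse is replacement. (3) is proved by induction, together with the corresponding claim for $s\den b$, whose base case $s=x$ is (2). Also, $(\exists!t)^R$ is equivalent to $\exists y\,t\den y$, and $(s=t)^R$ to $\exists y(s\den y\land t\den y)$. In particular $(\exists!a)^R$ is equivalent to $\exists!a$.

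Now use induction over deductions. The propositional rules, $(\forall I)$, $(\exists E)$, $(=I^n)$ and $(AD)$ are immediate. For $(\forall E)$ and $(\exists I)$, obtain $a$ with $t\den a$ by $(\exists E)$, apply the rule to $a$ and use (3). For $(=E)$, obtain $a$ with $t_1\den a$ and $t_2\den a$ and use (3) twice. In the rules for $\iota$, the premises provide $b$ with $t\den b$. Then $(s=t)^R$ is equivalent to $s\den b$, for any $s$. So the premises of $(\iota I)$ yield the three conjuncts of $(\iota xF)\den b$. For $(\iota E_1)$, the second conjunct gives $F^R(b)$, and $s\den b$ gives $F(s)^R$ by (3). For $(\iota E_2)$, obtain $a$ with $s\den a$. Then $F^R(a)$ by (3), so $a=b$ by the third conjunct, so $s\den b$.
\end{proof}

\subsection{A Model Made of Deductions}
Fix $\Sigma$ and one of the two logics. In this subsection all formulas in deductions are $\Sigma$-formulas, except that in the classical case assumptions may also be their negations. Define three classes of such deductions simultaneously.

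\begin{itemize}
\item \emph{Neutral}: assumptions; $Mp_i$, $MN$, $M(t,N)$ and $M\delta_i$, with $M$ neutral and $N$ canonical; $S\epsilon_1(s,N)$ and $S\epsilon_2(s,N,P)$, with $N,P$ canonical and $S$ a \emph{seed}, that is, neutral or of the form $\rho(M)$ with $M$ neutral.
\item \emph{Basic}: neutral deductions of atomic formulas; $\rho(M)$, $M\delta_i$ and $M\sigma_A(N)$, with $M,N$ basic and $A$ as in Definition \ref{normal}(iii); $\The(L,au.M,avw.N)$, with $L$ basic and $M,N$ canonical.
\item \emph{Canonical}: basic deductions; neutral deductions of $\bot$; the results of applying $(\bot E_C)$, as the logic permits, or an introduction rule for a connective or quantifier to canonical deductions; $ME$, with $M$ neutral and $E$ branching with canonical branches.
\end{itemize}

\noindent In a canonical deduction an assumption $\neg B$ can only be major premise of $(\rightarrow E)$, so regularity is automatic.

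\begin{lemma}\label{cleaning}
Every canonical deduction reduces to a normal one, all of whose formulas occur in the original.
\end{lemma}

\begin{proof}
Major premises are concluded by neutral deductions, seeds or, for $\sigma$ and $\delta$, basic deductions. So the only possible redexes are those of (I1)--(I6), (S) and $\The(\ldots)\delta_2$. No neutral deduction is itself such a redex. By inspection, contracting one turns a seed into a seed, a basic deduction into a basic one, and a canonical deduction into a canonical one. Each contraction makes the deduction smaller and adds no formulas. So the process ends in a canonical deduction without redexes. Clauses (ii) and (iii) of Definition \ref{normal} hold for all canonical deductions.
\end{proof}

A \emph{world} $\Delta$ is a finite set of permitted assumptions. Write $\Delta\vdash_nB$, $\Delta\vdash_bB$, $\Delta\vdash_cB$ if $B$ has a neutral, basic or canonical deduction with open assumptions in $\Delta$. A \emph{test} is a pair $(\Theta,C)$ of a world and a $\Sigma$-formula, where in the classical case $C$ must be $\bot$. $\Delta$ \emph{passes} it if $\Delta\cup\Theta\vdash_cC$. For a set $X$ of worlds, let $jX$ be the set of worlds that pass every test passed by all members of $X$. Call $X$ \emph{closed} if $jX=X$. Closed sets are \emph{persistent}, that is, closed under enlarging worlds.

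For persistent $X,Y$ put
\[X\Rightarrow Y=\{\Delta:\Delta\cup\Delta'\in Y\text{ for all }\Delta'\in X\}.\]
For persistent $Z$ we have $Z\cap X\subseteq Y$ iff $Z\subseteq X\Rightarrow Y$. If $Y$ is closed, so is $X\Rightarrow Y$, since $\Delta'$ can be absorbed into the test. It follows that $jX\cap jY=j(X\cap Y)$, and that the closed sets form a complete Heyting algebra, with intersection as meet and the closure of the union as join.

For each $\Sigma$-formula $C$ the set $[C]=\{\Delta:\Delta\vdash_cC\}$ is closed. It consists of the worlds that pass $(\varnothing,C)$ in the intuitionist case, and of those that pass $(\{\neg C\},\bot)$ in the classical case. The least element $j\varnothing$ is $[\bot]$. In the classical case $X\Rightarrow[\bot]$ is the set of $\Theta$ such that all members of $X$ pass $(\Theta,\bot)$. Hence $(X\Rightarrow[\bot])\Rightarrow[\bot]=jX$, and the algebra is Boolean.

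For an atomic formula $B$ whose arguments are $\Sigma$-terms, put
\[\at B=j\{\Delta:\Delta\vdash_bB\}.\]
If $B$ is a $\Sigma$-formula, $\at B\subseteq[B]$. By $jX\cap jY=j(X\cap Y)$ and the closure of basic deductions under $\rho$, $\delta$ and $\sigma$,
\begin{equation}\label{laws}
\begin{gathered}
\at{\exists!d}\subseteq\at{d=d},\qquad\at{Rd_1\ldots d_n}\subseteq\at{\exists!d_i},\\
\at{d=d'}\cap\at{R\ldots d\ldots}\subseteq\at{R\ldots d'\ldots}.
\end{gathered}
\end{equation}
Symmetry, $\at{d=d'}\subseteq\at{d'=d}$, follows.

Interpret the language \emph{without} descriptions in this algebra. The domain is the set of $\Sigma$-terms, atomic terms denote themselves, and $R$ has the value $\at{Rd_1\ldots d_n}$ at $d_1\ldots d_n$. The quantifiers are $\bigcap_d(\at{\exists!d}\Rightarrow\cdots)$ and $\bigvee_d(\at{\exists!d}\cap\cdots)$. By (\ref{laws}) and the usual soundness argument, $\INF$, respectively $\CNF$, is sound for this interpretation. For $\theta$ with values in the domain, let $\|B\|_\theta$ be the value of $B^R$, and $\|t\den d\|_\theta$ the value of $t\den y$ with $d$ assigned to the fresh variable $y$.

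\begin{lemma}\label{sandwich}
Let the formula $B$ and the term or variable $t$ occur in $\Sigma$, and let $d$ range over the domain.

(a) If $\Delta\vdash_nB\theta$, then $\Delta\in\|B\|_\theta$.

(b) $\|B\|_\theta\subseteq[B\theta]$.

(c) If $\Delta\vdash_n\exists!t\theta$, then $\Delta\in\bigvee_d(\|t\den d\|_\theta\cap\at{d=t\theta})$.

(d) $\|t\den d\|_\theta\subseteq\at{t\theta=d}$.
\end{lemma}

\begin{proof}
By simultaneous induction over $B$ and $t$, for all $\theta$. Write $\theta d$ for the assignment like $\theta$ that sends $x$ to $d$.

(1) If $t$ is atomic or a variable, $\|t\den d\|_\theta$ is $\at{t\theta=d}$. So (d) is trivial, and (c) holds with $d=t\theta$ by (\ref{laws}).

(2) Let $t$ be $\iota xF$ and $s$ be $t\theta$. We first show:
\begin{equation}\label{seed}
\text{if $\Delta\in\at{\exists!d}$ and there is a seed $S:s=d$ from $\Delta$, then }\Delta\in\|t\den d\|_\theta.
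\end{equation}
Let $\Delta'\supseteq\Delta$ be in $\at{\exists!d'}$. If $\Delta'\in\at{d'=d}$, there is a canonical $N:d'=d$ from $\Delta'$. Then $S\epsilon_1(d',N)$ is neutral, so $\Delta'\in\|F\|_{\theta d'}$ by (a) for $F$. Conversely, if $\Delta'\in\|F\|_{\theta d'}$, then by (b) for $F$ there are canonical deductions $N$ and $P$ of $F\theta d'$ and $\exists!d'$. Then $S\epsilon_2(d',N,P)$ is neutral, so $\Delta'\in\at{d'=d}$. This proves (\ref{seed}). For (c), given a neutral $M:\exists!s$, apply it with $d=s$ and $S=\rho(M)$.

For (d), let $U$ be the value of the two universal conjuncts of $t\den d$. Then $\|t\den d\|_\theta=j(\{\Delta:\Delta\vdash_b\exists!d\}\cap U)$. So it suffices to consider $\Delta\in U$ with a basic $L:\exists!d$. Take a fresh parameter $a$. The world $\Delta\cup\{a=d\}$ is in $\at{a=d}$ and $\at{\exists!a}$, hence in $\|F\|_{\theta a}$, so by (b) it yields $F\theta a$ canonically. The world $\Delta\cup\{F\theta a,\exists!a\}$ is in $\|F\|_{\theta a}$ by (a) and in $\at{\exists!a}$, hence in $\at{a=d}$, so it yields $a=d$ canonically. Now $(\iota I)$ gives $\Delta\vdash_bs=d$.

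(3) Let $B$ be $Rt_1\ldots t_n$. For (a), $\Delta\in\at{B\theta}$, and $\Delta\vdash_n\exists!t_i\theta$ for each $i$, by $\delta_i$ or because $R$ is $\exists!$. By (c), distributivity and (\ref{laws}), $\Delta$ is in the join over $d_1\ldots d_n$ of the sets
\[\bigcap_i(\at{\exists!d_i}\cap\|t_i\den d_i\|_\theta)\cap\at{Rd_1\ldots d_n},\]
and this join is $\|B\|_\theta$. For (b), each of these sets is included in $\at{B\theta}$ by (d) and (\ref{laws}), and $\at{B\theta}\subseteq[B\theta]$.

(4) For $\bot$ both claims are immediate. For $\land$, use $(\land E)$ in (a) and $(\land I)$ in (b). Let $B$ be $B_1\rightarrow B_2$. For (a), a world $\Delta'\supseteq\Delta$ in $\|B_1\|_\theta$ yields $B_1\theta$ canonically, hence $B_2\theta$ neutrally, and so is in $\|B_2\|_\theta$. For (b), if $\Delta\in\|B\|_\theta$, then $\Delta\cup\{B_1\theta\}$ is in $\|B_1\|_\theta$, hence in $\|B_2\|_\theta$, and $(\rightarrow I)$ applies. $\forall$ is treated in the same way, with $\at{\exists!d}\subseteq[\exists!d]$ in (a) and $\Delta\cup\{\exists!a\}$, for fresh $a$, in (b).

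(5) Let $B$ be $\exists xA$, so that $\|B\|_\theta=jX$, where $X=\bigcup_d(\at{\exists!d}\cap\|A\|_{\theta d})$. By the induction hypothesis and $(\exists I)$, $X\subseteq[B\theta]$, which gives (b). For (a), let all members of $X$ pass $(\Theta,C)$, and let $a$ be fresh. The world $\Delta\cup\{A\theta a,\exists!a\}$ is in $X$, so passes the test. Then $\Delta$ passes it by $(\exists E)$. $\lor$ is treated in the same way.
\end{proof}

\begin{theorem}\label{analytic}
If $\Gamma\vdash C$ in $\INFi$ or $\CNFi$, then the same system has a normal deduction of $C$ from members of $\Gamma$ that has the subformula property.
\end{theorem}

\begin{proof}
We may take $\Gamma$ finite and such that no proper subset entails $C$. Let $\Sigma=\Gamma\cup\{C\}$. By Lemma \ref{sandwich}(a), the world $\Gamma$ is in $\|B\|$ for each $B\in\Gamma$. By Lemma \ref{russell} and soundness it is in $\|C\|$. So $\Gamma\vdash_cC$ by Lemma \ref{sandwich}(b). Apply Lemma \ref{cleaning}. The open assumptions of the result are exactly $\Gamma$, by minimality. Any formula on it that is not a $\Sigma$-formula is a discharged assumption $\neg B$ with $B$ a $\Sigma$-formula. By the closure properties noted after Definition \ref{sigma}, the rules other than $(\bot E_C)$ discharge only $\Sigma$-formulas.
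\end{proof}

\subsection{The Restricted Systems}
K\"urbis's systems $\INFr$ and $\CNFr$ require $s$ and $t$ to be atomic in $(\forall E)$, $(\exists I)$, $(\iota I)$, $(\iota E_1)$ and $(\iota E_2)$. They replace $(=I^n)$ by the rule $(=I^{nG})$: from $\exists!t$ and a deduction of $C$ from $a=t$, with $a$ fresh, infer $C$ and discharge $a=t$. Here we allow all connectives and quantifiers in both systems. The new rule is derivable by $(=I^n)$, $(\exists I)$ and $(\exists E)$.

\begin{theorem}\label{strict}
If $\Gamma\vdash C$ in $\INFr$ or $\CNFr$, then the same system has a deduction of $C$ from members of $\Gamma$ that has the strict subformula property, contains no redex, and in which no conclusion of $(=I^{nG})$ is a major premise.
\end{theorem}

\begin{proof}
$\Gamma\vdash C$ holds in the unrestricted system, so Lemma \ref{russell} is available. Repeat the construction with strict $\Sigma$-formulas, with the five rules restricted, and with the following changes. The domain is the set of atomic terms, although $\at B$ is defined, and (\ref{laws}) holds, for all strict $\Sigma$-terms. Canonical deductions are also closed under $(=I^{nG})$ with a neutral first and a canonical second premise. The seeds are just the deductions
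\[u\sigma_{x=a}(\rho(u\delta_1)):s=a,\]
where $u$ is an assumption $a=s$ and $s$ is a description.

Only the proof of Lemma \ref{sandwich}(c) for descriptions changes. Let $\Delta\vdash_n\exists!s$, where $s$ is $t\theta$, and let $(\Theta,C')$ be a test passed by all members of the sets $\|t\den d\|_\theta\cap\at{d=s}$. Take a fresh $a$. The world $\Delta\cup\{a=s\}$ is in $\at{a=s}$ and $\at{\exists!a}$, and provides a seed for $s=a$. By (\ref{seed}) it is in $\|t\den a\|_\theta$, so it passes the test. By $(=I^{nG})$, so does $\Delta$.

The new seeds contain no redex, so Lemma \ref{cleaning} goes through. In the resulting deduction no conclusion of $\rho$ is a major premise: $\rho(M)$ is no longer a seed, and before $\sigma$ or $\delta$ it would form a redex. Finally, replace each $\rho(M):t=t$ by $(=I^{nG})$ applied to $M$ and $u\sigma_{x=t}(u)$, where $u:a=t$ and $a$ is fresh. This adds only strict $\Sigma$-formulas and creates no redex.
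\end{proof}

\noindent\textsc{Comment}. Theorems \ref{analytic} and \ref{strict} assert that suitable deductions exist. They do not say that every normal deduction has the subformula property. Nor can Theorem \ref{analytic} be strengthened to say that a normal deduction is reached from any given one by the reductions: Theorem \ref{failure} excludes this. One can, however, be found effectively by search.

\section{Conclusion}
Tennant's rules for definite descriptions need no restriction for their detour reductions to terminate, in any order and in either logic. The reductions for identity may be added, with exactly two exceptions. Termination depends on principles beyond second-order arithmetic, because quantification over objects named by descriptions can mimic quantification over propositions. K\"urbis's restriction to atomic terms thus makes a substantial difference to the behaviour of deductions, though it makes none to what is derivable.

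With or without the restriction, whatever is derivable has a deduction that is free of redexes and uses only the concepts and descriptions present in its assumptions and conclusion. We leave open whether some different terminating set of local reductions for the unrestricted rules always leads to such a deduction.

\setlength{\bibsep}{0pt}
\end{document}
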